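\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tb}{\bar\theta}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{Information Acquisition with Many Signals, via Scoring Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal pays an agent, under limited liability, to acquire a costly signal. If the agent's only alternative is to learn nothing, Papireddygari and Waggoner showed that the cheapest scoring rule is a cone: a multiple of the $\ell_\infty$ norm of the likelihoods. They left open the case of several signals. We extend their closed form to any number of signals when the principal wants all the information acquired. The norm becomes an $\ell_q$ norm, and we bound its excess payment by a term that vanishes in their setting. Up to an absolute constant, no other signal-independent shape has a better guarantee. We also describe the exact optimum for an arbitrary target signal. It is a sum of cones when there are two outcomes, while with three or more outcomes all sums of cones can overpay by a polynomial factor. Finally, we allow hidden actions, characterize the plans that can be elicited, and give a formula for their price.
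\end{abstract}

\section{Introduction}
A principal who hires a forecaster can check the forecast against the outcome, but cannot see the research behind it. Papireddygari and Waggoner \cite{PW} ask how cheaply that research can be bought when payments must be nonnegative. Their agent has one signal, which she either acquires or skips. Their main result \cite[Theorem 1]{PW} is that, for a prior $p_0$, an optimal scoring rule is given by a multiple of the convex function
\begin{equation}\label{eq:pw}
p\mapsto \max_\omega \frac{p(\omega)}{p_0(\omega)}.
\end{equation}
This solution is a \emph{pointed polyhedral cone}. It is also \emph{low detail}: the signal affects its scale but not its shape. The first open direction they list is to allow more than one signal. We study that problem:
\begin{enumerate}
\item The principal names a target signal and offers a menu of contracts.
\item The agent privately acquires the target or one of several \emph{rival} signals, and bears its cost.
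\item She selects a contract, the outcome is observed, and she is paid.
\end{enumerate}

\paragraph{Examples.}
A laboratory is hired to run ten tests, but could run any subset of them. An analyst is hired to conduct a study, but could rely on what she already knows. In both cases an agent who shirks no longer holds the prior, so a rule whose curvature is concentrated at the prior may give her no reason to work.

\subsection{Our results}
Let $m$ be the number of outcomes, $\OPT$ the minimum expected payment, and $\Delta$ the least positive cost saving offered by a rival.

\paragraph{A closed form for many signals.}
Suppose the target contains the information of every rival, as in both examples. Let $\theta\in[0,\infty]$ bound the log-likelihood ratios of the rivals, and put $\tb=\min\{\theta,\log_2m\}$. We replace the maximum in \eqref{eq:pw} by the $\ell_q$ norm with $q=1+1/\tb$. Theorem~\ref{thm:main} shows that a multiple of this rule elicits the target and pays at most
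\[
\OPT+240\,m\,\tb\,\frac{\OPT^2}{\Delta}.
\]
The number of signals and the number of their realizations do not appear. The theorem of \cite{PW} is the case $\theta=0$. The choice $\theta=\infty$ requires no assumption on the rivals' likelihoods.

One would like a low-detail rule with no excess payment. Theorem~\ref{thm:lower} rules this out. Once $\OPT/\Delta$ is allowed to exceed a constant times $1/\min\{\theta,1\}$, every shape pays order $m\tb\,\OPT^2/\Delta$ on some instance. So the dependence on all three parameters is optimal.

\paragraph{Cones.}
We then let the shape depend on the signals, and allow any target. An optimal menu is always a convex hull of cones placed at the rivals' posteriors. With two outcomes and $n$ rivals, it can be taken to be a sum of at most $n$ cones of the form \eqref{eq:pw} (Theorem~\ref{thm:exact}). This fails for every $m\ge3$. With $\Delta=1$, all sums of pointed polyhedral cones may have to pay order $\OPT^{2-1/(m-1)}/\log\OPT$ (Theorem~\ref{thm:cones}).

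\paragraph{The general problem.}
With many signals and hidden actions, Theorem~\ref{thm:general} gives a formula for the minimum payment and a geometric characterization of elicitable plans. The latter is also requested in \cite{PW}.

\subsection{Related work}
\paragraph{Information acquisition.}
Li, Hartline, Shan and Wu \cite{LHSW} maximize the incentive to acquire one signal under bounded scores. Their prior-independent analysis of the quadratic rule, for a one-dimensional state, has a tight quadratic loss. It is the closest precursor of Theorems~\ref{thm:main} and~\ref{thm:lower}, and the idea of comparing a smooth rule with a kinked one through Cauchy--Schwarz goes back at least to that analysis. Chen and Yu \cite{CY} optimize against a set of information structures, and Liu and Saona \cite{LS} treat a risk-averse agent with one signal.

Richer choices of information have been studied for independent tasks \cite{HSLW}, sequential learning \cite{NNW,LL}, flexible learning \cite{WZ,STV}, and online learning by the principal \cite{CWWY}. We know of no earlier closed form with a payment guarantee for arbitrary finite families of rivals.

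\paragraph{Scoring rules and contract theory.}
Our rule is a reweighted pseudospherical score \cite{GR}. The decomposition of binary scoring rules into V-shaped ones is classical \cite{Sch}. The extremal property of \eqref{eq:pw} is known in information flow as the Miracle theorem \cite{ACPS}. Theorem~\ref{thm:general} uses linear programming duality in the way that is standard for implementability \cite{HK,Rah,DRT}. Its coverage coefficient is related to the domination characterization of value ratios by Berker et al.\ \cite{Ber}.

\section{Preliminaries}
The outcome $W$ lies in $\Omega=\{1,\dots,m\}$, where $m\ge2$, and has a prior $p_0$ of full support. We write $\one$ for the all-ones vector and $e_\omega$ for a coordinate vector. Inequalities between vectors hold entrywise.

\paragraph{Information structure.}
A \emph{signal} $S$ is a finite family of nonzero \emph{likelihood vectors} $y_\sigma\in\R^m_+$ with $\sum_\sigma y_\sigma=\one$. Here $y_\sigma(\omega)=\Pr[S=\sigma\mid W=\omega]$. The \emph{null signal} has the single vector $\one$.

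A signal $R=(x_r)$ is a \emph{garbling} of $S$ if $x_r=\sum_\sigma k(r\mid\sigma)y_\sigma$ for a stochastic matrix $k$. It has \emph{spread at most $\theta$} if $x_r(\omega)\le e^\theta x_r(\omega')$ for all $r,\omega,\omega'$. For $\theta=\infty$ this is no restriction.

\subsection{Menus as convex functions}
We record a contract as the vector $t$ in which $t(\omega)$ is $p_0(\omega)$ times the payment at $\omega$. Under limited liability, a \emph{menu} is a nonempty compact set $T\subset\R^m_+$. We identify it with the function $G(y)=\max_{t\in T}t\cdot y$. An agent who acquires $S$ and selects her contract optimally receives, in expectation,
\[
V_S(G)=\sum_\sigma G(y_\sigma).
\]
The convex function on beliefs used in \cite{PW} is $p\mapsto G(p/p_0)$, with entrywise division. Thus \eqref{eq:pw} is $G=\|\cdot\|_\infty$. Every norm $\|\cdot\|_q$ is a menu, whose contracts are the nonnegative vectors of the dual unit ball. Sums and nonnegative multiples of menus are menus.

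\paragraph{Useful facts.}
A menu $G$ is nondecreasing, positively homogeneous and subadditive. Hence $V_R(G)\le V_S(G)$ if $R$ is a garbling of $S$. Also, for every contract $t$ of $G$, every $y\geq 0$ and every signal $S$,
\begin{equation}\label{eq:facts}
\|t\|_1\le G(\one)\le V_S(G),\qquad G(y)\le\|y\|_\infty\,G(\one).
\end{equation}

\section{Information Acquisition}\label{sec:ia}
\subsection{Model and optimization problem}
The target signal $S$ costs $\kappa>0$. The rivals $R_1,\dots,R_n$ cost $\kappa_1,\dots,\kappa_n\ge0$, and $R_1$ is the null signal with $\kappa_1=0$. A subset of tests is itself a signal. So is the transcript of an adaptive testing strategy, with its expected cost. Put
\[
J_i(G)=V_S(G)-V_{R_i}(G),\qquad \Delta_i=\kappa-\kappa_i,\qquad \Delta=\min\{\Delta_i:\Delta_i>0\}.
\]
As in \cite{PW}, ties favor the principal, so the minimum payment problem is
\begin{equation}\tag{P1}\label{P1}
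\OPT=\min_G\ V_S(G)\qquad\text{s.t.}\qquad J_i(G)\ge\Delta_i\quad\forall i.
\end{equation}
The constraint for $R_1$ implies participation. If \eqref{P1} is feasible then the minimum is attained, since keeping one contract for each realization of $S$ turns it into a linear program (see Section~\ref{sec:general}). The setting of \cite[Theorem 1]{PW} is $n=1$.

\begin{definition}[Full acquisition]
An instance is one of \emph{full acquisition} if every rival is a garbling of $S$. It has spread at most $\theta$ if every rival does.
\end{definition}

\subsection{Results}
\begin{theorem}\label{thm:main}
Consider a feasible full acquisition instance with spread at most $\theta\in[0,\infty]$. Let
\[
\tb=\min\{\theta,\log_2m\},\qquad q=1+1/\tb,\qquad F=\|\cdot\|_q,\qquad
\alpha=\max_{i:\,\Delta_i>0}\frac{\Delta_i}{J_i(F)}.
\]
Then $\alpha$ is finite, $\alpha F$ is feasible for \eqref{P1}, and
\[
V_S(\alpha F)\le\OPT+240\,m\,\tb\,\frac{\OPT^2}{\Delta}.
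\]
\end{theorem}

If $n=1$, we may take $\theta=0$ and $q=\infty$. The theorem then says that the cone \eqref{eq:pw}, scaled by $\kappa/(\sum_\sigma\|y_\sigma\|_\infty-1)$, is exactly optimal. This is \cite[Theorem 1]{PW}.

The proof compares menus by their incentive per unit of payment, one rival at a time. When the spread is very small, $F$ is close to the cone and the comparison is direct. Otherwise we use the curvature of $F$. The exponent $q$ is chosen so that the partial derivatives of $F$ vary by only a constant factor over the likelihoods that matter.

\begin{lemma}\label{lem:main}
Let $R$ be a garbling of $S$ with spread at most $\theta$, and write $J=V_S-V_R$. Let $G$ be a menu with $J(G)>0$. Put $\varepsilon=J(G)/V_S(G)$ and $\varphi=J(F)/V_S(F)$. Then $\varphi>0$ and
\[
\frac1\varphi\le\frac1\varepsilon+\frac{240\,m\tb}{\varepsilon^2}.
\]
\end{lemma}

\begin{proof}
Write $V=V_S(G)$ and $w=V_S(F)$. Note that $\varepsilon\le1$ and $w\le\sum_\sigma\|y_\sigma\|_1=m$.

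\medskip\noindent\emph{Case 1: $4m\tb\le\varepsilon$.}
Here $\tb=\theta\le1/(4m)$. Let $L=\sum_\sigma\|y_\sigma\|_\infty$. By \eqref{eq:facts}, $V\le L\,G(\one)\le L\,V_R(G)$, so $1/L\le1-\varepsilon$. We also have $w\ge L$ and
\[
V_R(F)\le m^{1/q}\sum_r\|x_r\|_\infty\le m^\theta e^\theta\sum_rx_r(1)\le e^{m\theta}\le1+2m\theta.
\]
Thus $1-\varphi\le(1+2m\theta)(1-\varepsilon)$, which gives $\varphi\ge\varepsilon-2m\theta\ge\varepsilon/2$. It follows that $1/\varphi-1/\varepsilon\le4m\theta/\varepsilon^2$.

\medskip\noindent\emph{Case 2: $\varepsilon<4m\tb$.}
Now $q<\infty$, and we show that $\varepsilon^2\le240\,m\tb\varphi$. This is clear if $\varphi\ge1/2$. So assume $\varphi<1/2$, which gives $w\le2V_R(F)$.

Index by $j$ the nonzero vectors $z_j=k(r\mid\sigma)y_\sigma$, and let $r(j)$ be the corresponding $r$. Then $x_r=\sum_{j:r(j)=r}z_j$, and $V_S(H)=\sum_jH(z_j)$ for every menu $H$. Put
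\[
w_j=\|z_j\|_q,\qquad a_j=z_j/w_j,\qquad b_r=x_r/\|x_r\|_q,
\]
so that $\sum_jw_j=w$. In sums over $j$ and $\omega$ we abbreviate $a=a_j(\omega)$ and $b=b_{r(j)}(\omega)$.

We first express the incentive of $F$. We have $\|x_r\|_q=\sum_\omega x_r(\omega)b_r(\omega)^{q-1}$, and $a_j,b_r$ are unit vectors. Therefore
\begin{align}
J(F)&=\sum_jw_j\Big(1-\sum_\omega a\,b^{q-1}\Big)
=\sum_{j,\omega}\frac{w_j}q\big(a^q-b^q-qb^{q-1}(a-b)\big)\nonumber\\
&=\frac1{\tb}\sum_{j,\omega}w_j\int_b^as^{q-2}(a-s)\,ds.\label{eq:breg}
\end{align}
Every term is nonnegative.

Next we claim that there are $\Lambda>0$ and $\nu\ge0$ with
\begin{equation}\label{eq:claim}
\Lambda w\le15m,\qquad \nu w\le1,\qquad s^{q-2}\ge\frac1{\Lambda(a+\nu)}\quad\text{whenever }b<s<a.
\end{equation}
Suppose first that $\theta\ge\log_2m$, so $q\le2$ and $m^{q-1}=2$. Take $\Lambda=2$ and $\nu=1/m$. We have $s^{2-q}\le a^{2-q}$. The right side is at most $2a$ if $a\ge1/m$, and at most $2/m$ otherwise. This proves \eqref{eq:claim}.

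Suppose instead that $\theta<\log_2m$, so $q-1=1/\theta$. Take $\Lambda=e\,m^{1-1/q}$ and $\nu=0$. The spread bound gives
\begin{equation}\label{eq:b}
e^{-\theta}m^{-1/q}\le b\le e^\theta m^{-1/q}.
\end{equation}
Hence $s^{q-2}\ge b^{q-1}/a\ge1/(\Lambda a)$. The spread bound also gives $\|x_r\|_\infty\le e^\theta\|x_r\|_1/m$, so
\[
\|x_r\|_q^q\le\|x_r\|_1\|x_r\|_\infty^{q-1}\le e\,m^{1-q}\|x_r\|_1^q.
\]
Taking $q$th roots and summing over $r$ yields $w\le2V_R(F)\le2e\,m^{1/q}$. Thus $\Lambda w\le2e^2m\le15m$, and \eqref{eq:claim} holds again.

We also record that
\begin{equation}\label{eq:lin}
\|b_r\|_\infty\,w\le15(1+m\tb).
\end{equation}
If $\tb\ge1$, this follows from $\|b_r\|_\infty\le1$ and $w\le m$. If $\tb<1$, then $\theta=\tb<\log_2m$, and it follows from \eqref{eq:b} and $w\le2e\,m^{1/q}$.

Combining \eqref{eq:breg} and \eqref{eq:claim}, and omitting terms with $a\le b$,
\begin{equation}\label{eq:chi}
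\sum_{j,\omega}w_j\frac{(a-b)_+^2}{a+\nu}\le2\tb\Lambda\,J(F)=2\tb\Lambda w\varphi\le30\,m\tb\varphi.
\end{equation}

We now bound the incentive of $G$. By homogeneity,
\[
J(G)=\sum_jw_j\big(G(a_j)-G(b_{r(j)})\big)+\sum_rG(b_r)\Big(\sum_{j:r(j)=r}w_j-\|x_r\|_q\Big).
\]
The parentheses in the second sum are nonnegative and add up to $J(F)=\varphi w$. By \eqref{eq:facts} and \eqref{eq:lin}, that sum is at most $15(1+m\tb)\varphi V$.

Let $t_j$ be a contract of $G$ that is optimal at $a_j$. The first sum is at most $\sum_{j,\omega}w_jt_j(\omega)(a-b)_+$. Since $\|t_j\|_1\le V$,
\[
\sum_{j,\omega}w_jt_j(\omega)^2(a+\nu)\le V\sum_jw_jG(a_j)+\nu wV^2\le2V^2.
\]
By Cauchy--Schwarz and \eqref{eq:chi}, the first sum is at most $V\sqrt{60\,m\tb\varphi}$. Altogether,
\[
\varepsilon\le15(1+m\tb)\varphi+\sqrt{60\,m\tb\varphi}.
\]
One of the two terms is at least $\varepsilon/2$. If it is the first, then $\varepsilon^2\le30(\varepsilon+m\tb)\varphi\le150\,m\tb\varphi$. If it is the second, then $\varepsilon^2\le240\,m\tb\varphi$.
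\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be optimal, and fix $i$ with $\Delta_i>0$. Lemma~\ref{lem:main} applies to $R_i$ with $\varepsilon\ge\Delta_i/\OPT$. So $J_i(F)>0$ and
\[
\frac{\Delta_i}{J_i(F)}\,V_S(F)\le\OPT+240\,m\tb\,\frac{\OPT^2}{\Delta_i}.
\]
Maximizing over $i$ gives the payment bound. The constraints with $\Delta_i>0$ hold by the choice of $\alpha$. The others hold because $J_i(F)\ge0$.
\end{proof}

\begin{remark}\label{rem:small}
If $\theta\,\OPT/\Delta\le1/4$, the original cone is still nearly optimal. Indeed $V_R(\|\cdot\|_\infty)\le e^\theta\le1+2\theta$, so the argument of Case 1 gives $\varphi\ge\varepsilon-2\theta\ge\varepsilon/2$ for this menu. Its cheapest feasible multiple therefore pays at most $\OPT+4\theta\,\OPT^2/\Delta$. This explains the condition on $P$ in the next theorem.
\end{remark}

\subsection{Optimality of the guarantee}
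In the following bound, the shape $F$ may be chosen knowing $m$, $p_0$, $\theta$, $P$ and the costs. Its scale may be chosen knowing the entire instance.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds. Let $m\ge2$, $\theta\in(0,\infty]$ and $P\ge C/\min\{\theta,1\}$, and let $F$ be any menu. There is a full acquisition instance with two rivals, spread at most $\theta$, $\Delta=1$ and $\OPT\le P$, in which every feasible multiple of $F$ pays at least $c\,m\tb P^2$.
\end{theorem}

Both of our lower bounds use the same kind of instance.

\begin{definition}[Splitting]\label{def:split}
Take a signal $R$, a subfamily $\X$ of its vectors, an outcome $\omega^*$ and $\delta\in(0,1)$. Let $x^\pm=x\pm\delta x(\omega^*)e_{\omega^*}$. The target $S$ is obtained from $R$ by replacing each $x\in\X$ with the two vectors $x^+/2$ and $x^-/2$. It costs $1$. The rivals are $R$ and the null signal, both free.
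\end{definition}

This is a full acquisition instance, and the constraint for $R$ implies the constraint for the null signal. So $G$ is feasible if and only if $J(G)\ge1$, where
\[
J(G)=\sum_{x\in\X}DG(x),\qquad DG(x)=\tfrac12\big(G(x^+)+G(x^-)\big)-G(x).
\]
The cheapest feasible multiple of $G$ pays $V_S(G)/J(G)$. If $J(G)=0$, no multiple is feasible.

The idea of the proof is that $F$ must share its curvature among $m$ outcomes and a range of order $\tb$ of log-likelihoods. We place the rival where $F$ is nearly flat. A menu designed for the instance can put a kink there.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h=\lceil\tb\rceil$, $\gamma=e^{\tb/(4h)}$ and $\Gamma=\gamma^{h+1}$. Then
\[
1+\min\{\theta,1\}/8\le\gamma<2,\qquad \Gamma\le e^{\tb/2}\le\min\{e^\theta,m\}.
\]
Set $\delta=792/P$. With $C=6336$ we have $\delta\le\gamma-1$.

\medskip\noindent\emph{A random vector.}
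Take $N=\lceil m/(4\Gamma)\rceil$ \emph{top} entries equal to $\Gamma$, and $h$ \emph{marked} entries $1,\gamma,\dots,\gamma^{h-1}$. Add entries equal to $1$ until there are $m$ in all. There is room, since $\lceil m/4\rceil+\lceil\log_2m\rceil\le m$. The top entries sum to at most $2m$. The marked entries sum to at most $8m$, because either $h=1$ or $\gamma\ge9/8$. So the total is at most $11m$.

Let $X$ be a uniformly random arrangement of these entries, and put $M=\E F(X)$. Let $I$ be the position of a uniformly chosen top entry. Let $t$ be a contract of $F$ that is optimal at $X$, chosen as a function of $X$. Since $F(X)=t\cdot X$ and $t\ge0$,
\[
\E t(I)\le\frac M{N\Gamma}\le\frac{4M}m.
\]

\medskip\noindent\emph{A place where $F$ is flat.}
Let $X_s$ be $X$ with entry $I$ replaced by $s$. On $[0,\Gamma]$, the function $s\mapsto F(X_s)$ is convex with slopes in $[0,t(I)]$. It therefore equals an affine function plus $\int(s-a)_+\,d\mu(a)$, for a measure $\mu$ on $(0,\Gamma)$ of mass at most $t(I)$. For $1\le s\le\gamma^h$ we have $s(1+\delta)\le\Gamma$. So, splitting in coordinate $I$,
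\[
DF(X_s)=\int\tfrac12\big(\delta s-|s-a|\big)_+\,d\mu(a).
\]
For every $a>0$,
\[
\int_0^\infty\tfrac12\big(\delta s-|s-a|\big)_+\frac{ds}{s^2}
=\tfrac12\big[(1+\delta)\ln(1+\delta)+(1-\delta)\ln(1-\delta)\big]\le\delta^2.
\]
Hence $\int_1^{\gamma^h}\E DF(X_s)\,ds/s^2\le4\delta^2M/m$. As $\int_1^{\gamma^h}ds/s=\tb/4$, some $s\in[1,\gamma^h]$ satisfies
\begin{equation}\label{eq:flat}
\E DF(X_s/s)\le\frac{16\,\delta^2M}{m\tb}.
\end{equation}
Choose $i\in\{0,\dots,h-1\}$ with $\gamma^i\le s\le\gamma^{i+1}$. By averaging, there are outcomes $\omega^*\ne\omega'$ such that \eqref{eq:flat} still holds after conditioning on the event that $I=\omega^*$ and the marked entry $\gamma^i$ is at $\omega'$.

Let $Z$ have the conditional law of $X_s/s$. Then $Z(\omega^*)=1$, and $Z(\omega')$ is a constant $\zeta\in[1/2,1]$. Any other coordinate has mean at most $11m/(m-2)\le33$.

\medskip\noindent\emph{The instance.}
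The signal $R$ consists of
\begin{itemize}
\item the vectors $\Pr[Z=z]\,z/132$, which form $\X$;
\item the vectors $\Pr[X=x]\,x/44$;
\item the vector $\one-u$, where $u\le\one/2$ is the sum of the first two families.
\end{itemize}
In each vector of the first two families, the ratio of any two entries is at most $\Gamma$. The same then holds for $u$. It holds for $\one-u$ as well, since
\[
u(\omega_1)-u(\omega_2)\le(1-1/\Gamma)\,u(\omega_1)\le(\Gamma-1)(1-u(\omega_1))
\]
for all $\omega_1,\omega_2$. So $R$ has spread at most $\theta$.

Split $\X$ in coordinate $\omega^*$. The second family gives $V_S(F)\ge M/44$, and \eqref{eq:flat} gives $J(F)\le16\delta^2M/(132\,m\tb)$. Any feasible multiple of $F$ thus pays at least $3m\tb/(16\delta^2)$, which is a constant times $m\tb P^2$.

On the other hand, let $G(y)=\max\{y(\omega^*),\,y(\omega')/\zeta\}$. Then $V_S(G)\le3$. Also $DG(Z)=\delta/2$ always, so $J(G)=\delta/264$. Hence $\OPT\le792/\delta=P$.
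\end{proof}

\begin{remark}
Full acquisition cannot be dropped from Theorem~\ref{thm:main}: without it, every shape $F$ fails entirely on some feasible instance. Let $A=\sum_\omega F(e_\omega)-F(\one)\ge0$. If $A=0$, then $F$ pays the same for all signals and is never feasible.

If $A>0$, modify the instance above. With probability $\beta=\delta/1000$, let $R$ instead reveal $W$, and let $S$ instead reveal nothing. The incentive of $F$ against $R$ becomes $(1-\beta)J(F)-\beta A$. This is negative for small $\delta$, because $J(F)=O(\delta^2)$. The incentive of $G$ against either rival is at least $(1-\beta)\delta/264-3\beta>0$, so a multiple of $G$ is feasible.
\end{remark}

\section{Pointed Polyhedral Cones}
We now let the shape depend on the signals, and ask whether cones remain optimal.

\begin{definition}[Pointed polyhedral cone \cite{PW}]
A finite menu is a \emph{pointed polyhedral cone (PPC)} with apex $\xi\in\R^m_+\setminus\{0\}$ if $t\cdot\xi$ is the same for all its contracts $t$.
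\end{definition}

For $x>0$, the function $K_x(y)=\max_\omega y(\omega)/x(\omega)$ is a PPC with apex $x$. It is the cone \eqref{eq:pw} moved to the posterior that $x$ induces.

\subsection{The exact optimum}
\begin{theorem}\label{thm:exact}
Consider any feasible instance of \eqref{P1}, and let $\mathcal Y$ be the set of likelihood vectors of the rivals.
\begin{enumerate}
\item[(a)] For some numbers $u_x\ge0$, the menu $\{t\ge0:\ t\cdot x\le u_x\ \ \forall x\in\mathcal Y\}$ is optimal.
\item[(b)] If $m=2$, some optimal menu is a nonnegative combination of at most $n$ cones $K_x$ with $x\in\mathcal Y$, $x>0$.
\end{enumerate}
\end{theorem}

By duality, the menu in (a) is the function
\[
y\mapsto\min\Big\{\sum_x\lambda_xu_x:\ \sum_x\lambda_xx\ge y,\ \lambda\ge0\Big\}.
\]
When all $x>0$, this is the largest convex function below the cones $u_xK_x$. For $n=1$, both parts give a multiple of \eqref{eq:pw}.

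\begin{proof}
(a) Let $G$ be optimal, and let $G'$ be the stated menu with $u_x=G(x)$. It is compact because $\one\in\mathcal Y$. We have $G'\ge G$, with equality on $\mathcal Y$. Let $\beta=V_S(G)/V_S(G')\le1$. The menu $\beta G'$ has the stated form. It pays the same as $G$ for $S$, and no more than $G$ for any rival. So it is optimal.

(b) Let $G$ be the optimal menu from (a). Its contracts form a polygon whose edges are normal to the axes or to vectors of $\mathcal Y$. So in the open quadrant, $G$ has kinks only along rays through vectors $x\in\mathcal Y$. The function $K_x$ has one kink, along the ray through $x$. Matching kinks gives $G(y)=\ell\cdot y+\sum_x\mu_xK_x(y)$ with $\mu\ge0$.

Near $e_1$, no $K_x$ depends on $y(2)$, while $G$ is nondecreasing. Hence $\ell(2)\ge0$, and likewise $\ell(1)\ge0$. Deleting $\ell$ changes no $J_i$ and does not raise the payment. What remains is a linear program in $\mu\ge0$ with $n$ constraints. A basic optimal solution has at most $n$ nonzero entries.
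\end{proof}

\subsection{Three or more outcomes}
Part (b) does not extend, even if we allow any number of PPCs with arbitrary contracts and apexes.

\begin{theorem}\label{thm:cones}
For every $m\ge3$ there is $c_m>0$ such that the following holds for arbitrarily large $P$. Some full acquisition instance with two rivals has $\Delta=1$ and $\OPT\le P$, while every feasible sum of PPCs pays at least $c_mP^{2-1/(m-1)}/\log P$.
\end{theorem}

We put the rival's vectors on many tangent planes of a paraboloid. A general menu can have a kink along all of these planes. A PPC can follow only those that pass close to its apex.

\begin{proof}
Let $k=m-2$. Implied constants depend only on $m$, and $\delta$ is small. For $a\in[0,1]^k$ define
\[
\ell_a(u)=k+|u|^2-|u-a|^2=2a\cdot u+k-|a|^2.
\]
Thus $\ell_a(u)=\tau_a\cdot(z,u,1)$ for the contract $\tau_a=(0,2a,k-|a|^2)\ge0$.

\medskip\noindent\emph{The instance.}
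We will choose a finite set $A\subset[0,1]^k$ and a random vector $x=(z,u,1)$ with $u\in[0,1]^k$ and $z=\max_{a\in A}\ell_a(u)\in[1/2,2k]$. Every coordinate of $\E x$ will be bounded below by a constant.

If $x$ has finite support, its values weighted by their probabilities form a signal $R$, after each coordinate is divided by its mean. Rescaling the contracts inversely preserves payments and PPCs, so we suppress this step. We split all vectors of $R$ in the first coordinate.

The menu with contracts $e_1$ and $\{\tau_a\}_{a\in A}$ has $DG(x)=\delta z/2$ and pays $O(1)$. So $\OPT=O(1/\delta)$. For any menu $H$ and any of its contracts $t$, we have $\|t\|_1=O(H(\E x))=O(V_S(H))$. Both $J$ and $V_S$ are additive over menus. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\E DH(x)=O\big(\delta^{2-1/(m-1)}\log(1/\delta)\big)
\end{equation}
for every PPC $H$ whose contracts have $\|t\|_1\le1$. For such $H$, the function $DH$ is $O(1)$-Lipschitz and $DH(x)=O(\delta)$. So we may work with a continuous distribution and afterwards round $x$ to a finite $\delta^2$-net of its support.

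\medskip\noindent\emph{A PPC along rays.}
Normalize the apex so that $\|\xi\|_1=1$. We may assume $\xi(m)>0$. Otherwise, perturb $\xi$, add small multiples of $\one$ to the contracts to equalize them at the new apex, and pass to the limit. Write $\xi=\xi(m)\,(z_0,u_0,1)$.

Fix a unit vector $v\in\R^k$ and consider the ray $u=u_0+rv$, $r>0$. All contracts agree at the apex, so $H(z,u,1)$ is a constant plus a maximum of linear functions of $(z-z_0,r)$. Their slopes in $z$ lie in $[0,1]$. Hence $H(z,u,1)$ is an affine function of $(z,r)$ plus $\sum_l\mu_l(z-z_0-s_lr)_+$, where $\mu_l\ge0$ and $\sum_l\mu_l\le1$. The numbers $\mu_l,s_l$ depend on $v$. It follows that along the ray
\begin{equation}\label{eq:ray}
DH(x)\le k\delta\sum_l\mu_l\,\mathbb I\big[\,|z-z_0-s_lr|<2k\delta\,\big].
\end{equation}

\medskip\noindent\emph{The case $m=3$.}
Let $N=\lceil\delta^{-1/2}\rceil$ and $A=\{1/N,2/N,\dots,1\}$. Take $u$ uniform on $A$, so that $z=1+u^2$. On each of the two rays, $z-z_0-s_lr$ is a monic quadratic in $u$. Its absolute value is below $2\delta$ on at most two intervals of length $O(\sqrt\delta)$, which contain $O(1)$ points of $A$. At most one further point has $u=u_0$. By \eqref{eq:ray}, $\E DH(x)=O(\delta/N)=O(\delta^{3/2})$.

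\medskip\noindent\emph{The case $m\ge4$.}
Take $\delta=\rho^{k+1}$ with $1/\rho$ an integer. Put $N=\rho^{-k}$ and $\eta=\delta/\rho=1/N$. Divide $[0,1]^k$ into $N$ cubes of side $\rho$. In cube $j$, choose $a_j$ independently and uniformly from the concentric cube of side $\rho/2$. Let $A=\{a_j\}$.

Let $B_j$ be the ball of radius $\rho/4$ around $a_j$. On $B_j$, the nearest point of $A$ is $a_j$, so $z=\ell_{a_j}(u)$. Take $u$ uniform on the union of the balls. Define
\[
d_a(\xi)=|(\tau_a-e_1)\cdot\xi|=\xi(m)\,|\ell_a(u_0)-z_0|.
\]

We first bound the average of $DH$ on one ball $B_j$. Write $d=d_{a_j}(\xi)$ and suppose $d\ge4k\delta$. Along a ray within $B_j$, the quantity $z-z_0-s_lr$ is an affine function of $r$ whose value at $r=0$ is $\pm d/\xi(m)$. Points of the unit cube have $r=O(1/\xi(m))$. So if the indicator in \eqref{eq:ray} is nonzero somewhere in $B_j$, this affine function has slope at least a constant times $d$ in absolute value. The indicator is then supported on an interval of length $O(\delta/d)$.

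Integrating in polar coordinates around $u_0$ gives $\int_{B_j}DH\,du=O(\delta\cdot(\delta/d)\cdot\rho^{k-1})$. Together with $DH=O(\delta)$, which also covers $d<4k\delta$, this yields
\begin{equation}\label{eq:sum}
\E DH(x)=O\Big(\frac\delta N\sum_j\min\Big\{1,\frac\eta{d_{a_j}(\xi)}\Big\}\Big).
\end{equation}
It remains to choose $A$ so that the sum is $O(\log N)$ for all $\xi$ at once.

Uniformly in $\xi$, the set $\{a\in[0,1]^k:d_a(\xi)\le s\}$ has volume $O(s)$. To see this, let $c_1=1/(20k)$ and distinguish three cases.
\begin{itemize}
\item If $\xi(m)\ge c_1$, then $|u_0|=O(1)$, and the condition confines $|a-u_0|^2$ to an interval of length $O(s)$. Since $k\ge2$, the volume is $O(s)$.
\item If $\xi(m)<c_1$ and one of $\xi(2),\dots,\xi(m-1)$ is at least $2c_1$, then $(\tau_a-e_1)\cdot\xi$ has derivative at least $2c_1$ in the corresponding coordinate of $a$.
\item Otherwise $\xi(1)\ge17/20$ and $\tau_a\cdot\xi\le1/4$, so $d_a(\xi)\ge1/2$ on the whole cube.
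\end{itemize}
For fixed $\xi$, the sum in \eqref{eq:sum} therefore has expectation $O(N\eta\log(1/\eta))=O(\log N)$. Its terms are independent and lie in $[0,1]$. By a Chernoff bound, it is $O(\log N)$ except with probability $N^{-m}$.

Take a union bound over an $\eta$-net of the simplex with $O(N^{m-1})$ points. Moving $\xi$ by $\eta$ changes each $d_a(\xi)$ by $O(\eta)$, and so changes each term by at most a constant factor. Hence a suitable $A$ exists. Since $1/N=\delta^{1-1/(m-1)}$, this proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:frechet}
For $1<q<\infty$, the norm $\|\cdot\|_q$ is itself an average of cones. If $Z_1,\dots,Z_m$ are independent with $\Pr[Z_\omega\le s]=\exp(-s^{-q})$, then $\max_\omega Z_\omega y(\omega)$ has the law of $\|y\|_qZ_1$. By Carath\'eodory's theorem, a finite combination of cones $K_x$ reproduces the $n+1$ payments that appear in \eqref{P1}. So under full acquisition with $\Delta=1$, Theorem~\ref{thm:main} gives a sum of PPCs that pays $O(m\log m\cdot\OPT^2)$. Theorem~\ref{thm:cones} shows that no exponent below $2$ works for all $m$.
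\end{remark}

\section{The General Problem}\label{sec:general}
We finally add hidden actions. The agent acquires one of finitely many signals, possibly the null signal. She observes it, selects a contract, and takes one of finitely many costly actions. The law of $W$ may depend on the action, so in this section a contract is simply its vector of payments.

A \emph{plan} is a choice of signal together with an action for each realization. It determines an expected total cost and, for each realization $r$, the vector $\omega\mapsto\Pr[r,W=\omega]$. We count declining to participate as a plan with cost $0$ and no vectors. A \emph{mixed plan} $\lambda$ is a distribution over plans, and $c_\lambda$ is its expected cost.

The principal wants a given plan, with cost $c^*$ and vectors $(y_\sigma)$. A menu \emph{elicits} this plan if no other plan gives the agent higher expected utility.

\begin{definition}[Coverage]
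The \emph{coverage} $b(\lambda)$ is the largest $b\in[0,1]$ such that an agent following $\lambda$ can randomize a report, using only what she has observed, so that
\[
\Pr[\text{report }\sigma,\ W=\omega]\ge b\,y_\sigma(\omega)\qquad\forall\sigma,\omega.
\]
\end{definition}

\begin{theorem}\label{thm:general}
The principal's plan can be elicited if and only if no mixed plan has $b(\lambda)=1$ and $c_\lambda<c^*$. In that case, the minimum payment under limited liability is
\[
\OPT=\max_{\lambda:\ b(\lambda)<1}\ \frac{c^*-c_\lambda}{1-b(\lambda)}.
\]
For an explicit list of signals and actions, an optimal menu can be computed in polynomial time.
\end{theorem}

\begin{proof}
It suffices to offer one contract $t_\sigma\ge0$ for each $\sigma$, since deleting unused contracts can only make deviations less attractive. A \emph{deviation} $d$ is a plan together with a map from its realizations to reports. Let $c_d$ be its cost and $z^d$ its joint law of report and outcome, with $z^d=0$ for declining. Stack the vectors as $t=(t_\sigma)$ and $y=(y_\sigma)$. The problem is
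\begin{equation}\tag{P2}\label{P2}
\min_{t\ge0}\ t\cdot y\qquad\text{s.t.}\qquad t\cdot(y-z^d)\ge c^*-c_d\quad\forall d.
\end{equation}
Averaging constraints shows that every feasible $t$ satisfies $(1-b(\lambda))\,t\cdot y\ge c^*-c_\lambda$ for every $\lambda$. This proves that the condition is necessary and that the formula is a lower bound.

If \eqref{P2} is infeasible, Farkas' lemma gives a probability vector $\mu$ with $\sum_d\mu_dz^d\ge y$ and $\sum_d\mu_dc_d<c^*$. This is a cheaper mixed plan with coverage $1$.

Suppose \eqref{P2} is feasible. If $\OPT=0$, then $c^*=0$ and declining attains the formula. Otherwise, strong duality gives $\mu\ge0$ with
\[
\sum_d\mu_d(y-z^d)\le y,\qquad \sum_d\mu_d(c^*-c_d)=\OPT.
\]
Let $M=\sum_d\mu_d$, and let $\lambda$ be the mixed plan induced by $\mu/M$. Then $b(\lambda)\ge1-1/M$ and $M(c^*-c_\lambda)=\OPT>0$. Feasibility forces $b(\lambda)<1$. Hence $\OPT\le(c^*-c_\lambda)/(1-b(\lambda))$.

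For the running time, introduce a variable $v_r$ for each realization $r$ of each signal. Require $v_r\ge t_\sigma\cdot z_{r,a}-\Pr[r]\,c_a$ for every report $\sigma$ and action $a$. Here $c_a$ is the cost of $a$, and $z_{r,a}(\omega)=\Pr[r,W=\omega]$ under $a$. All deviations that use a signal of cost $\kappa_i$ are then covered by the single constraint $\sum_rv_r-\kappa_i\le t\cdot y-c^*$, where the sum is over that signal's realizations. With the participation constraint, this is a linear program of polynomial size.
\end{proof}

\begin{remark}
The entries of $y$ sum to one, so coverage $1$ means that $\lambda$ reproduces $y$ exactly. Geometrically, a plan can be elicited if and only if no cheaper mixture of plans, none of them declining, induces a mean-preserving spread of its distribution of beliefs about $W$. With no signals, this is the convexified cost curve condition of \cite{PW}. With one signal and no actions, staying uninformed has coverage $1/L$, where $L$ is as in the proof of Lemma~\ref{lem:main}. This matches the price $\kappa L/(L-1)$ of their cone.
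\end{remark}

\section{Future Work}
Theorems~\ref{thm:main} and~\ref{thm:lower} match only up to a large absolute constant. We also have not located the transition, as $\theta\,\OPT/\Delta$ grows through constant values, from the dimension-free bound of Remark~\ref{rem:small} to a loss linear in $m$.

For sums of cones and fixed $m\ge3$, our bounds on the worst-case exponent are $2-1/(m-1)$ and $2$. We do not determine it here. Finally, Theorem~\ref{thm:general} is exact but depends on all details of the instance. It would be interesting to find a low-detail guarantee in the presence of hidden actions.

\end{document}
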